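\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal H\"older regularity with measurable increments]{Optimal H\"older regularity for stochastic processes with measurable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

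\begin{abstract}
We study expectations of discrete stochastic processes whose increments depend on the position in a merely measurable way, and more generally solutions of Pucci-type inequalities with step size $\eps$. We prove an asymptotic H\"older estimate when the increments are only centered and of bounded variance. Under a moment bound of any order larger than two, we find the best possible estimate, up to a constant factor, for all distances and step sizes. It is governed by the critical exponent $\sigma$ of the limiting differential inequalities, which we show to be attained. In the plane $\sigma>1$, so that the estimate is of Lipschitz type. In dimensions four and higher, $\sigma$ is exponentially small in the ellipticity ratio.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Krylov and Safonov \cite{KS79}, solutions of a uniformly elliptic equation in non-divergence form are H\"older continuous, however rough the coefficients are. Arroyo, Blanc and Parviainen \cite{ABP23} proved a discrete version of this theorem for the dynamic programming principle (DPP)
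\begin{equation}\label{DPP}
u(x)=\alpha\int_{\R^N}u(x+\eps z)\,d\nu_x(z)+\frac{\beta}{|B_\eps|}\int_{B_\eps(x)}u(y)\,dy+\eps^2f(x).
\end{equation}
Here $\alpha\ge0$, $\beta>0$, $\alpha+\beta=1$, and the probability measures $\nu_x$ depend measurably on $x$. Assuming that they are symmetric and supported in a ball $B_\Lambda$, $\Lambda\ge1$, these authors obtained the interior estimate $|u(x)-u(z)|\le C(|x-z|^\gamma+\eps^\gamma)$ for some unspecified $\gamma>0$. In this paper we remove both assumptions on the measures, and we determine the best possible right hand side.

Let $\M_\infty$ be the class of symmetric probability measures supported in $B_\Lambda$. For $2\le q<\infty$, let $\M_q$ be the class of probability measures with
\[
\int z\,d\nu(z)=0,\qquad \int|z|^q\,d\nu(z)\le\Lambda^q .
\]
These classes decrease with $q$. Writing $\bar u(x)$ for the average of $u$ over $B_\eps(x)$, we set
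\[
\L^+_{\eps,q}u(x)=\frac1{\eps^2}\Big(\alpha\sup_{\nu\in\M_q}\int u(x+\eps z)\,d\nu(z)+\beta\bar u(x)-u(x)\Big),
\]
and we define $\L^-_{\eps,q}$ with the infimum instead. We consider the inequalities
\begin{equation}\label{ineq}
\L^+_{\eps,q}u\ge-\rho,\qquad \L^-_{\eps,q}u\le\rho ,
\end{equation}
where $\rho\ge0$. Solutions of \eqref{DPP} with $\nu_x\in\M_q$ satisfy them with $\rho=\|f\|_\infty$. For $q=\infty$ they are the Pucci-type inequalities of \cite{ABP23}. Our first result needs only a second moment.

\begin{theorem}\label{thm:holder}
There exist $C,\gamma>0$, depending only on $N$, $\alpha$ and $\Lambda$, such that if a bounded Borel function $u:\R^N\to\R$ satisfies \eqref{ineq} in $B_{2R}$ with $q=2$, then
\[
|u(x)-u(z)|\le C\Big(\sup_{\R^N}|u|+R^2\rho\Big)\Big(\frac{|x-z|+\eps}{R}\Big)^\gamma
\]
for every $x,z\in B_R$.
\end{theorem}

For the remaining results we assume $N\ge2$ and $\alpha>0$. As $\eps\to0$, the operators above formally converge to a multiple of
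\[
\P^\pm(X)=\tr X\pm K\max_{|e|\le1}\big(\pm\, e\cdot Xe\big),\qquad K=\frac{(N+2)\alpha\Lambda^2}{\beta},
\]
evaluated at $X=D^2u$. Let $\Sol(D)$ be the set of continuous viscosity solutions of $\P^-(D^2V)\le0\le\P^+(D^2V)$ in $D$. Let $E_0(V,r)$ and $E_1(V,r)$ be the distances from $V$ to the constants and to the affine functions, respectively, in the supremum norm of $B_r$. The optimal moduli of this class are
\[
\omega_i(r)=\sup\{E_i(V,r):V\in\Sol(B_1),\ E_i(V,1)\le1\},\qquad i=0,1,
\]
for $0<r\le1$, and we put $\omega_i(r)=1$ for $r>1$. We show that $\omega_1$ is comparable to a pure power. Thus the critical exponent is attained.

\begin{theorem}\label{thm:endpoint}
There exist $\sigma\in(0,2)$ and $C>0$, depending only on $N$ and $K$, such that
\[
r^\sigma\le\omega_1(r)\le Cr^\sigma\qquad\text{for }0<r\le1 .
\]
Moreover $r^{\min\{\sigma,1\}}\le\omega_0(r)\le Cr^{\min\{\sigma,1\}}$ if $\sigma\ne1$, and $r\le\omega_0(r)\le Cr\log(2/r)$ if $\sigma=1$.
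\end{theorem}

The following is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $2<q\le\infty$. There exist $C,c,\eps_0>0$, depending only on $N$, $\alpha$, $\Lambda$ and $q$, with the following properties.
\begin{enumerate}
\item If a bounded Borel function $u:\R^N\to\R$ satisfies \eqref{ineq} in $B_{2R}$, then
\[
|u(x)-u(z)|\le C\Big(\sup_{\R^N}|u|+R^2\rho\Big)\Big(\omega_0\Big(\frac{|x-z|}R\Big)+\Big(\frac\eps R\Big)^\sigma\Big)
\]
for all distinct $x,z\in B_R$. Moreover, for $x\in B_R$ and $\eps\le r\le R$ there is an affine function $\ell$ with
\[
\sup_{B_r(x)}|u-\ell|\le C\Big(\sup_{\R^N}|u|+R^2\rho\Big)\Big(\frac rR\Big)^\sigma .
\]
\item For every $\eps<\eps_0$ and $0<r\le1$ there exist a solution $u$ of \eqref{DPP} in $B_2$, with $f=0$, $\nu_x\in\M_\infty$ and $|u|\le1$, and points $x,z\in B_1$ with $|x-z|\le r$, such that
\[
|u(x)-u(z)|\ge c\big(\omega_0(r)+\eps^\sigma\big).
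\]
\end{enumerate}
\end{theorem}

When $q=\infty$, the supremum over $\R^N$ in both theorems may be replaced by the supremum over $B_{2R}$. For $\sigma\neq1$, the exact form of the estimate of \cite{ABP23} is therefore
\[
|u(x)-u(z)|\le C\big(|x-z|^{\min\{\sigma,1\}}+\eps^\sigma\big).
\]
We have $\sigma>1$ whenever $N=2$ or $K$ is small, whereas $\sigma\le Ce^{-cK}$ for $N\ge4$. Theorem~\ref{thm:holder} is false for $q<2$, and Theorem~\ref{thm:main} is false for $q=2$. These facts are proved in Section~\ref{sec:examples}. We do not compute $\sigma$, nor the best exponent for $q=2$. For the usual ellipticity classes, the value of the critical exponent is not known even in the plane, see \cite{BK05} and \cite{HZ26}.

An analytic proof of the estimate of \cite{ABP23} and a Harnack inequality were given in \cite{ABP22}. The paper \cite{ABP24} allows bounded increments that are symmetric up to a drift, a feature we do not consider here. For difference equations on a grid see \cite{KT90}. The closest work to Theorem~\ref{thm:holder} is that of De Silva and Savin \cite{DS18}, who prove oscillation estimates for functions that can be compared with quadratic polynomials above a fixed scale. Their framework is well suited to centered increments of bounded length, and the new point in Theorem~\ref{thm:holder} is that the variance may be carried by jumps of any length. In continuous time, Chen and Meng \cite{CM26} treat general jump kernels under a uniform smallness condition on the short jumps. None of these papers identifies the exponent. Asymptotic Lipschitz and $C^{1,\gamma}$ estimates are known for DPPs with additional structure or with continuity in $x$, see \cite{LPS13}, \cite{ALPR20} and \cite{BPR22}.

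The proof of Theorem~\ref{thm:holder} uses sliding paraboloids as in \cite{Sav07}, the separation of contact points as in \cite{DS18}, and the treatment of tails of \cite{Sil06}. We run the covering argument on the level sets of $\bar u$, which makes it valid for balls of every size.

The modulus $\omega_1$ is submultiplicative, and this gives every exponent below $\sigma$. To reach $\sigma$ itself we prove a reverse inequality, Proposition~\ref{prop:super}, by planting one almost extremal solution inside another. The conclusion resembles Barabanov's theorem on the joint spectral radius \cite{Bar88}.

Transferring regularity from a limit problem to the scales above $\eps$ is an idea from homogenization \cite{AL87}, \cite{AS16}. Here there is no limit equation, only a class of them. Moreover, approximating one scale at a time would lose a constant at each step, and with it the endpoint. We therefore approximate at all scales at once, with an algebraic rate in the spirit of \cite{CS08} (Lemma~\ref{lem:multi}). The same lemma, used in the opposite direction, gives the lower bound.

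\section{Preliminaries}

A constant is called universal if it depends only on $N$, $\alpha$, $\Lambda$ and $q$. The letters $C$ and $c$ denote such constants, unless we indicate otherwise. We write $B_r=B_r(0)$, and for symmetric matrices $A:X=\tr(AX)$ and $|X|^2=X:X$.

\subsection{Difference operators}

The operators $\L^\pm=\L^\pm_{\eps,q}$ act on Borel functions of at most quadratic growth. They do not see affine functions, and
\[
\L^-u+\L^-v\le\L^-(u+v)\le\L^-u+\L^+v,\qquad \L^+(-u)=-\L^-u .
\]
If $v\le u$ with equality at $x$, then $\L^\pm v(x)\le\L^\pm u(x)$. If $u$ satisfies \eqref{ineq}, then $u(r\,\cdot)$ does so with $\eps/r$ and $r^2\rho$ in place of $\eps$ and $\rho$. The following facts are immediate from the definitions:
\begin{align}
\beta\bar v&\le v+\eps^2\L^-v&&\text{if }v\ge0\text{ in }\R^N,\label{mean}\\
|\L^\pm v(x)|&\le\lambda\Lambda^2&&\text{if }|v(x+y)|\le\lambda|y|^2\text{ for all }y,\label{tail}\\
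\L^\pm Q&=c_0\P^\pm(D^2Q)&&\text{if $Q$ is a quadratic polynomial},\label{quad}
\end{align}
where $c_0=\beta/(2N+4)$.

For $q=\infty$ the value $\L^\pm u(x)$ depends only on $u$ in $B_{\Lambda\eps}(x)$. The local form of our estimates then follows by applying them to $u1_{B_{2R}}$ in the balls $B_{R/2}(x)$, $x\in B_R$, the case $\Lambda\eps\ge R/2$ being trivial.

Given a measurable family $\nu_x\in\M_\infty$, we write \eqref{DPP} as $\L_\eps u+f=0$. By \cite[Sections 2.4 and 3]{ABP23}, in a bounded domain this equation has a unique bounded solution with given bounded exterior values $g$. It is the expectation of $g(X_\tau)+\eps^2\sum_{j<\tau}f(X_j)$, where $X_j$ is the associated process and $\tau$ is its exit time. For $\eps<1/\Lambda$, the expectation of $\eps^2\tau$ is bounded independently of $\eps$.

\subsection{Differential inequalities}

The set
\[
\A=\{I+S:S\ge0,\ \tr S\le K\}
\]
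is compact and convex with nonempty interior, and $\{A:X\mid A\in\A\}$ is the interval $[\P^-(X),\P^+(X)]$. By a \emph{coefficient field} we mean a smooth map $a:\R^N\to\A$, and by an \emph{$a$-solution} a smooth solution of $a:D^2V=0$. We use the following classical results, whose constants depend only on $N$ and $K$.

\begin{itemize}
\item[(a)] In a ball $D$ of radius $t$, the equation $a:D^2h=F\in L^N(D)$ with continuous boundary values has a unique solution in $W^{2,N}_{\rm loc}(D)\cap C(\ol D)$. It satisfies the ABP estimate $\sup_D|h|\le\sup_{\partial D}|h|+Ct\|F\|_{L^N}$ \cite[Chapter 9]{GT01}.
\item[(b)] Nonnegative solutions of $a:D^2h=F$ in $B_2$ satisfy the Harnack inequality $\sup_{B_1}h\le C(\inf_{B_1}h+\|F\|_{L^N})$. Viscosity solutions of $\P^-(D^2h)\le\rho$, $\P^+(D^2h)\ge-\rho$ satisfy an interior H\"older estimate. They satisfy one up to the boundary of a ball if their boundary values are H\"older continuous \cite[Chapter 9]{GT01}, \cite[Chapter 4]{CC95}.
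\item[(c)] For small $\kappa>0$, viscosity solutions of $\P^+(D^2v)=F$ in $B_1$ satisfy $\|v\|_{C^{2,\kappa}(B_{1/2})}\le C(\sup|v|+\|F\|_{C^\kappa})$ \cite[Chapters 6 and 8]{CC95}.
\item[(d)] Functions in $\Sol(D)$ have a second order Taylor expansion at almost every point \cite[Section 3]{CCKS96}.
\end{itemize}

The first lemma places a solution between a subsolution and a supersolution. Its proof is the usual penalization of a double obstacle problem.

\begin{lemma}\label{lem:sandwich}
Let $v\le w$ be Lipschitz functions on a closed ball $\ol D$, with $v$ semiconvex and $w$ semiconcave. Suppose that $\P^+(D^2v)\ge-e$ and $\P^-(D^2w)\le e$ a.e., where $e\ge0$ is bounded and measurable. Then there exist $W\in W^{2,N}_{\rm loc}(D)\cap C(\ol D)$ and a measurable $b:D\to\A$ such that $v\le W\le w$ and $|b:D^2W|\le e$ a.e.
\end{lemma}

\begin{proof}
Take $\lambda$ with $\Delta v\ge-\lambda$ and $\Delta w\le\lambda$ as distributions, and let $\theta(t)=\min\{t^+,1\}$. By Schauder's fixed point theorem we can solve
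\[
\Delta W_j=\lambda\theta(j(W_j-w))-\lambda\theta(j(v-W_j))\quad\text{in }D,\qquad W_j=v\quad\text{on }\partial D.
\]
The function $v-W_j$ is subharmonic where it exceeds $1/j$, so $W_j\ge v-1/j$. In the same way $W_j\le w+1/j$. Since $|\Delta W_j|\le\lambda$, a subsequence converges uniformly to a function $W$ with $v\le W\le w$, which is locally in $W^{2,p}$ for all finite $p$.

On the open set $\{W>v\}$ we have $\P^+(D^2W)\ge\Delta W\ge0$. At almost every point of $\{W=v\}$ we have $D^2W\ge D^2v$. Hence $\P^+(D^2W)\ge-e$ a.e. Similarly $\P^-(D^2W)\le e$ a.e., and the existence of $b$ follows.
\end{proof}

By mollifying $b$ we obtain coefficient fields $a$ for which $(a-b):D^2W$ is arbitrarily small in $L^N$ of a smaller ball. Let us apply this to the sup- and inf-convolutions of $V\in\Sol(B_t)$, $t>1$, shifted by small constants so that they are ordered. By (a), $V$ is a uniform limit in $\ol B_1$ of $a$-solutions, with varying $a$ (compare \cite{Jen95}). Consequently, $\omega_i$ does not change if the supremum is restricted to $a$-solutions that are continuous in $\ol B_1$.

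A localized source may have a large potential, but the oscillation of the potential near the source is under control.

\begin{lemma}\label{lem:pot}
Let $D\supset B_{4t}$ be a ball, and let $a:D^2h=F$ in $D$ and $h=0$ on $\partial D$. If $F$ vanishes outside $\ol B_t$, then $\osc_{B_{2t}}h\le Ct\|F\|_{L^N}$.
\end{lemma}

\begin{proof}
By linearity we may assume that $F\le0$. Then $h\ge0$ attains its maximum in $\ol B_t$, and we apply Harnack's inequality to $\max h-h$.
\end{proof}

By scaling, $E_i(V,rt)\le\omega_i(r)E_i(V,t)$ for $V\in\Sol(B_t)$ and $r\le1$. Thus $\omega_i(rs)\le\omega_i(r)\omega_i(s)$. We also have $\omega_1\le\omega_0$, and (b) bounds $\omega_0$ by a positive power of $r$. The functions $x_1$ and $x_1x_2$ show that $\omega_0(r)\ge r$ and $\omega_1(r)\ge r^2$. By Fekete's lemma we may define
\begin{equation}\label{sigma}
\sigma=\lim_{r\to0}\frac{\log\omega_1(r)}{\log r}\in(0,2],\qquad\text{and then}\quad \omega_1(r)\ge r^\sigma\text{ for }r\le1 .
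\end{equation}
Finally,
\begin{equation}\label{subadd}
\omega_0(t)\le C\,\frac tr\,\omega_0(r)\qquad\text{for }0<r\le\min\{t,1\}.
\end{equation}
For $t\le1/2$ this follows by dividing a radius of $B_t$ into steps shorter than $r/2$, and applying the definition of $\omega_0(r)$ in balls of radius $1/2$. For $t>1/2$ it follows from $\omega_0(r)\ge r$.

\subsection{Examples}\label{sec:examples}

The first two examples concern the size of $\sigma$, and the last two the moment conditions.

\begin{example}[Lipschitz estimates]
For $N=2$, the $a$-solutions satisfy an interior $C^{1,\kappa}$ estimate that depends only on $K$ \cite[Theorem 12.4]{GT01}. Hence $\sigma>1$. In any dimension, bounded sequences in $\Sol(B_1)$ with $K\to0$ subconverge to harmonic functions. Thus $\limsup_{K\to0}\omega_1(r)\le Cr^2$ for each $r$, and $\sigma\to2$ by \eqref{sigma}. In both cases Theorem~\ref{thm:main} gives
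\[
|u(x)-u(z)|\le C(|x-z|+\eps^\sigma),\qquad\sigma>1 .
\]
Value functions of the tug-of-war game with noise satisfy \eqref{ineq} with $q=\infty$, even when the probability of noise is a measurable function $\beta(x)$ bounded away from zero \cite[Section 7]{ABP23}. In the plane they are therefore asymptotically Lipschitz, without any continuity assumption on $\beta(x)$.
\end{example}

\begin{example}[Upper bounds for $\sigma$]\label{ex:upper}
If $\Sol(\R^N)$ contains a nonaffine function that is homogeneous of degree $s$, then $\sigma\le s$. For small $t>0$ the function $|x|^{-t}x_1x_2$ belongs to $\Sol(\R^N)$. Indeed, its Hessian on the unit sphere is close to $X=D^2(x_1x_2)$, for which $\P^\pm(X)=\pm K$, and no $C^2$ function touches it at the origin. Hence $\sigma<2$.

For $N\ge3$, Safonov's example \cite{Saf88} shows that $\sigma\to0$ as $K\to\infty$. We claim that $\sigma\le Ce^{-cK}$ for $N\ge4$, with absolute constants. Guerra \cite{Gue26} has proved an exponential bound for equations in divergence form, also by means of a small eigenvalue on the sphere.

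For $(x',x'')\in\R^2\times\R^2$ write $|x'|=r\cos\theta$ and $|x''|=r\sin\theta$. In $\{\theta<\pi/4\}$ take the coefficients $I+Ke\otimes e$, where $e$ is the unit angular direction in the $x'$-plane. Then $V=r^sg(\theta)$ is a solution if
\[
-(mg')'=s(s+K+2)\,mg,\qquad m=\cos^{K+1}\theta\,\sin\theta .
\]
Let $g$ be the first eigenfunction in $(0,\pi/4)$ that is regular at $0$ and vanishes at $\pi/4$, and let $s>0$ be the corresponding exponent. Test the Rayleigh quotient with the function that equals $1$ on $(0,\pi/6)$ and then decreases linearly to $0$. This gives
\[
s\le C\int_{\pi/6}^{\pi/4}m\,d\theta\Big/\int_0^{\pi/6}m\,d\theta\le C\big(\sqrt3/2\big)^K .
\]
Extend $V$ by $V(x'',x')=-V(x',x'')$. Away from the origin $V$ is $C^{1,1}$ and solves a.e.\ an equation with coefficients in $\A$. For large $K$ we have $s<1$, so no $C^2$ function touches $V$ at the origin. Thus $V\in\Sol(\R^4)$, and we may add dummy variables.
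\end{example}

\begin{example}[Failure for $q<2$]
Define $\M_q$ for $1\le q<2$ by the same formula. Let $u=\tanh(x_1/h)$ in $B_3$, $u=2$ in $B_8\setminus B_3$, and $u=-2$ elsewhere. From $x\in B_2$, consider the symmetric measure that jumps a distance $11/2$ with probability $p=(\eps/11)^q$ and otherwise stays put. It belongs to $\M_q$ and increases the average of $u$ by at least $p$. Jumping a distance $11$ instead decreases it by at least $p$. Since $|\bar u-u|\le C\eps^2/h^2$, the function $u$ satisfies \eqref{ineq} in $B_2$ with $\rho=0$ if $h=C\eps^{1-q/2}$. It changes by $\tanh1$ over the distance $h$, which tends to zero with $\eps$.
\end{example}

\begin{example}[Loss of the exponent for $q=2$]
Let $0<s<1$ and $\varphi(t)=t(1+t^2)^{(s-1)/2}$. We show that for large $\Lambda$ the function $u=\varphi(x_1)$ satisfies \eqref{ineq} with $q=2$, $\rho=0$ and $\eps=\Lambda^{-2}$. By oddness it suffices to consider $t=x_1\ge0$. As $\varphi$ is odd and concave on $(0,\infty)$, we have $-C\eps^2(1+t)^{s-2}\le\bar u-u\le0$. Taking $\nu=\delta_0$ we get $\L^-u\le0$.

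Fix $M\ge1$ with $sM-2M^s\ge1$, and put $y=M(1+t)$ and $p=\Lambda^2\eps^2/(2y^2)$. Let $x_1$ decrease by $y$ with probability $p$, and increase by $py/(1-p)\le\eps$ otherwise. This step is given by a measure in $\M_2$. Since $\varphi'(t)\ge s(1+t)^{s-1}$ and $|\varphi(t)|\le|t|^s$, it changes the average of $u$ by at least
\[
p\big(\varphi(t-y)-\varphi(t)+\varphi'(t)y\big)-C\eps^2(1+t)^{s-2}\ge\Big(\frac{\Lambda^2}{2M^2}-C\Big)\eps^2(1+t)^{s-2}.
\]
Hence $\L^+u\ge0$ for large $\Lambda$. The functions $h^su(x/h)$, cut off outside $B_{3M+2}$, satisfy \eqref{ineq} in $B_2$ with step size $h\eps$. As $h\to0$ they tend to $|x_1|^{s-1}x_1$. So the exponent in Theorem~\ref{thm:holder} can be arbitrarily small even in the plane, where $\sigma>1$.
\end{example}

\section{De Giorgi oscillation lemma}

In this section $q=2$, and $u:\R^N\to[0,\infty)$ is a bounded Borel function with $\L^-u\le\rho$ in $B_4$. We begin with the scales comparable to $\eps$.

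\begin{lemma}\label{lem:micro}
Let $L\in\N$, $(L+2)\eps\le1$ and $x\in B_3$. Then $\bar u\le C_L(u(x)+\rho)$ in $B_{L\eps}(x)$, where $C_L$ depends also on $L$.
\end{lemma}

\begin{proof}
Iterate \eqref{mean} $L+2$ times. The convolution of $L+2$ copies of the uniform density on $B_\eps$ is at least $c_L\eps^{-N}$ in $B_{(L+1)\eps}$. Hence the average of $u$ over $B_{(L+1)\eps}(x)$ is at most $C_L(u(x)+\rho)$.
\end{proof}

Next we use a Gaussian barrier, for which a bound on the variance is enough.

\begin{lemma}\label{lem:barrier}
There exists $\eps_1\in(0,1/3]$ such that $\inf_{B_{1/8}}u\le C(\inf_{B_2}u+\rho)$ for $\eps\le\eps_1$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=e^{-p|x|^2}$, so that $\varphi(x+y)=\varphi(x)e^{-2px\cdot y-p|y|^2}$. In the $\alpha$-term we use $e^t\ge1+t$, and in the $\beta$-term we use symmetry and $\cosh t\ge1+t^2/2$. For $p\eps^2\le1/2$ this gives
\[
\L^-\varphi(x)\ge\Big(\frac{\beta p^2|x|^2}{N+2}-p\Lambda^2\Big)\varphi(x).
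\]
Fix $p$ so large that $\L^-\varphi\ge e^{-16p}$ in $B_4\setminus B_{1/8}$. Let $m=\inf_{B_{1/8}}u$ and $\psi=m(\varphi-e^{-16p})$. Then $u\ge\psi$ outside $B_4\setminus B_{1/8}$.

If $u\ge\psi$ everywhere, then $\inf_{B_2}u\ge m(e^{-4p}-e^{-16p})$. If not, $u-\psi$ has a minimizing sequence $x_j$ in $B_4\setminus B_{1/8}$. Along it $\L^-(u-\psi)(x_j)\ge-o(1)$, and so $\rho\ge me^{-16p}$. The claim holds in both cases.
\end{proof}

The following measure estimate plays the role of the ABP estimate.

\begin{lemma}\label{lem:measure}
Let $\eps\le\eps_1$, $t>0$, $t\ge\rho$ and $\inf_{B_2}u\le t$. Then $|B_1\cap\{\bar u\le Ct\}|\ge c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:barrier}, after multiplying $t$ by a constant, we may assume that $u\le t$ at some point of $B_{1/8}$. For $y\in B_{1/8}$ let
\[
g_y(x)=u(x)+48t|x-y|^2-c_y,
\]
where $c_y$ is such that $\inf_{\R^N}g_y=0$. Then $c_y\le4t$. Choose $x_y$ with $g_y(x_y)\le t\eps^2$. Then $u(x_y)\le5t$ and $|x_y-y|<1/3$, so $x_y\in B_{1/2}$. Since $\L^-g_y\le Ct$ in $B_4$, \eqref{mean} gives $\bar g_y(x_y)\le Ct\eps^2$.

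Suppose that $|x_y-x_{y'}|\le\eps/2$. The function $\ell=g_y-g_{y'}$ is affine with gradient $96t(y'-y)$, and it satisfies $\ell\le g_y$ and $\ell(x_{y'})\ge-t\eps^2$. As $B_{\eps/2}(x_{y'})\subset B_\eps(x_y)$, the average of $\ell^+$ over $B_{\eps/2}(x_{y'})$ is at most $Ct\eps^2$. This forces $|\nabla\ell|\le Ct\eps$, that is, $|y-y'|\le C_1\eps$.

Now take at least $c\eps^{-N}$ points $y\in B_{1/8}$ at mutual distances larger than $C_1\eps$. The balls $B_{\eps/4}(x_y)\subset B_1$ are disjoint, and $\bar u\le Ct$ on them by Lemma~\ref{lem:micro}.
\end{proof}

\begin{lemma}[De Giorgi oscillation lemma]\label{lem:DG}
There exists $\eps_2>0$, and for each $\theta\in(0,1)$ there exists $\eta=\eta(\theta)>0$, such that if $\eps\le\eps_2$ and $|B_1\cap\{u\ge1\}|\ge\theta|B_1|$, then $\inf_{B_1}u+\rho\ge\eta$.
\end{lemma}

\begin{proof}
Fix an integer $L\ge2/\eps_1+1$ and let $\eps_2=1/(L+2)$. Let $t>\beta^{-1}(\inf_{B_1}u+\rho)$. For a large universal $M$, consider the closed sets $F_k=\ol B_1\cap\{\bar u\le M^kt\}$. They are nonempty by \eqref{mean}. We claim that
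\begin{equation}\label{growth}
|B_r(y)\cap F_{k+1}|\ge c|B_r|\quad\text{whenever }B_r(y)\subset B_1\text{ and }\ol{B_r(y)}\cap F_k\ne\emptyset .
\end{equation}
Indeed, there is a point $z$ with $u(z)\le M^kt$ and $|z-y|<r+\eps$. If $r\ge\eps/\eps_1$, we apply Lemma~\ref{lem:measure} to $u(y+r\,\cdot)$. If $r<\eps/\eps_1$, then $B_r(y)\subset B_{L\eps}(z)$, and Lemma~\ref{lem:micro} gives $B_r(y)\subset F_{k+1}$.

For $x\in B_1\setminus F_k$, the balls $x+s(B_1-x)$, $0<s\le1$, increase with $s$, contain $x$, and lie in $B_1$. The largest one that avoids $F_k$ has a closure that meets $F_k$. Vitali's covering lemma and \eqref{growth} give $|F_{k+1}\setminus F_k|\ge c|B_1\setminus F_k|$. Therefore $|B_1\setminus F_k|\le(1-c)^k|B_1|$.

On the other hand, let $g$ be the characteristic function of $B_1\cap\{u\ge1\}$. Then $\bar g\le\min\{1,\bar u\}$ and $\int_{B_1}\bar g\,dx\ge c\theta$. Hence $|B_1\cap\{\bar u>c\theta\}|\ge c\theta$, with a smaller $c$. It follows that $M^kt\ge c\theta$ for some $k=k(\theta)$, which proves the lemma.
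\end{proof}

\section{Proof of the H\"older estimate}

We iterate Lemma~\ref{lem:DG}. Since the jumps are unbounded, we keep track of the oscillation at all the previous scales.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\eta=\eta(1/2)$. By translation and scaling, it suffices to prove that $\osc_{B_r}u\le C(r+\eps)^\gamma$ when $|u|\le1/2$ in $\R^N$ and \eqref{ineq} holds in $B_1$ with $\rho\le\eta/4$. Put $a_k=-1/2$ and $b_k=1/2$ for $k\le0$. For $k\ge1$, as long as $8^k\eps\le\eps_2$, we construct nested intervals $[a_k,b_k]$ of length $8^{-\gamma k}$ that contain $u(B_{8^{-k}})$. This implies the claim.

Suppose that this has been done up to $k\ge0$, and that $8^{k+1}\eps\le\eps_2$. The function
\[
v(y)=2\cdot8^{\gamma k}\big(u(8^{-k-1}y)-a_k\big)
\]
satisfies \eqref{ineq} in $B_8$ with step size $8^{k+1}\eps$ and the same $\rho$, and $0\le v\le2$ there. By symmetry we may assume that $|B_1\cap\{v\ge1\}|\ge|B_1|/2$. For $8^j\le|y|<8^{j+1}$, $j\ge1$, we have
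\[
v(y)\ge2\cdot8^{\gamma k}(a_{k-j}-a_k)\ge-2(|y|^\gamma-1).
\]
Hence for $x\in B_4$ and all $y$,
\[
v^-(x+y)\le\lambda_\gamma|y|^2,\qquad\lambda_\gamma=\sup_{t\ge4}\frac{2((2t)^\gamma-1)}{t^2}.
\]
Since $\lambda_\gamma\to0$ as $\gamma\to0$, we can fix $\gamma$ with $\lambda_\gamma\Lambda^2\le\eta/4$ and $8^{-\gamma}\ge1-\eta/4$. Then \eqref{tail} gives $\L^-v^+\le\L^-v+\L^+v^-\le\eta/2$ in $B_4$. By Lemma~\ref{lem:DG}, $v\ge\eta/2$ in $B_1$. Thus we can take $b_{k+1}=b_k$ and $a_{k+1}=b_k-8^{-\gamma(k+1)}$.
\end{proof}

\section{The critical exponent}

In this section we prove Theorem~\ref{thm:endpoint}, and the constants depend only on $N$ and $K$. We first look for a ball in which a given solution is close to a nontrivial quadratic polynomial.

\begin{lemma}\label{lem:quadratic}
For each $\delta>0$ there exists $c_\delta>0$ with the following property. Let $U\in\Sol(B_4)$ with $|U|\le64$ and $E_1(U,1)\ge1/2$. Then there exist $x_0\in B_1$, $\varrho\in[c_\delta,1/8]$, $m\ge c_\delta$, an affine function $\ell$, and a matrix $X$ with $|X|=1$ and $\P^-(X)\le0\le\P^+(X)$, such that
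\[
\sup_{y\in B_1}\Big|\frac{U(x_0+\varrho y)-\ell(y)}{m\varrho^2}-\frac12\,y\cdot Xy\Big|<\delta .
\]
\end{lemma}

\begin{proof}
These functions form a precompact set in $C(\ol B_2)$. Its closure consists of functions in $\Sol(B_2)$ that are not affine in $B_1$, and the last inequality is an open condition. By a finite covering, it suffices to show that a nonaffine $U\in\Sol(B_1)$ has a second order expansion with nonzero Hessian at some point.

Otherwise $D^2U=0$ a.e., by (d). Suppose that $U-Q$ has a strict local maximum for some quadratic polynomial $Q$ with $\Delta Q<0$. By the ABP estimate \cite[Theorem 3.2]{CC95}, in a small ball $U-Q$ coincides with its concave envelope on a set of positive measure. At almost every point of this set $0=D^2U\le D^2Q$, which is impossible. So $U$ is subharmonic, and in the same way it is superharmonic. A harmonic function with vanishing Hessian is affine, a contradiction.
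\end{proof}

We say that $r\in(0,1/4]$ is a \emph{good scale} if $\omega_1(t)\le4(t/r)^2\omega_1(r)$ for all $t\in[r,1]$. The key step is that submultiplicativity can be reversed at good scales.

\begin{proposition}\label{prop:super}
There exists $c_*>0$ such that $\omega_1(rs)\ge c_*\,\omega_1(r)\omega_1(s)$ for all good scales $r$ and $s$.
\end{proposition}

\begin{proof}
We use two small constants $\delta\le1/20$ and $\tau\le1/8$. They depend only on $N$ and $K$, and they are fixed in Steps 2 and 3, respectively.

\emph{Step 1: the two solutions.} Take a solution $V\in C(\ol B_1)$, for some coefficient field, with $|V|\le1$ and $E_1(V,r)\ge\omega_1(r)/2$. As $r$ is good, Lemma~\ref{lem:quadratic} applies to $V(r\,\cdot)/\omega_1(r)$ minus an affine function. We rescale as in that lemma. This gives an $a_1$-solution $U_1$ in a ball $D\supset B_{1/(2r\varrho)}\supset B_4$ such that
\[
|U_1-Q|\le\delta\quad\text{in }\ol B_1,\qquad Q(y)=\tfrac12\,y\cdot Xy .
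\]
Moreover, on $\partial D$ it differs from an affine function by at most $1/(m\varrho^2\omega_1(r))$. By the maximum principle, every $Z\in\Sol(D)\cap C(\ol D)$ with the same boundary values satisfies
\[
E_1(Z,2\delta s)\le\frac{\omega_1(4\delta\varrho rs)}{m\varrho^2\omega_1(r)}\le\frac{\omega_1(rs)}{c_\delta^3\,\omega_1(r)} .
\]
It is therefore enough to find such a $Z$ with $E_1(Z,2\delta s)\ge c\,\omega_1(s)$. To this end we take an $a_2$-solution $U_2$ in $B_{2\delta}$ with $|U_2|\le1$ and $E_1(U_2,2\delta s)\ge\omega_1(s)/2$.

\emph{Step 2: inserting the coefficients $a_2$.} Choose $A\in\A$ with $A:X=0$, and let $A'=(1-\delta)A+\delta A_0$, where $A_0$ is a fixed interior point of $\A$. Then $|A':X|\le C\delta$, and $\A$ contains the ball of radius $c\delta$ around $A'$. Let $\chi$ be a smooth cutoff that equals $1$ in $B_{1/2}$ and $0$ outside $B_{3/4}$. Set
\[
v=\max\{U_1-\delta\chi,\,Q-\delta(1-\chi)\},\qquad w=\min\{U_1+\delta\chi,\,Q+\delta(1-\chi)\}.
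\]
Then $v\le w$ in $\ol B_1$. Both functions equal $Q$ in $B_{1/2}$ and $U_1$ outside $B_{3/4}$. Lemma~\ref{lem:sandwich} with $e=C\delta$ gives $W$ and $b$, and we extend $W$ to $D$ by $U_1$.

We may take $b=A'$ in $B_{1/2}$ and $b=a_1$ outside $B_{3/4}$. Mollifying and using a partition of unity, we find a coefficient field $a$ such that
\[
a=a_2\text{ in }B_\delta,\qquad a=A'\text{ in }B_{1/4}\setminus B_{(1+\tau)\delta},\qquad a=a_1\text{ outside }B_1,
\]
and $\|a:D^2W\|_{L^N(D)}\le C\delta$. Here we used that $|a:D^2W|\le C$ in the small ball $B_{2\delta}$. The constant $C$ does not depend on $\delta$ or $\tau$.

Let $U_3$ be the $a$-solution in $D$ with the boundary values of $U_1$. Lemma~\ref{lem:pot} applied to $U_3-W$ gives $\osc_{B_{1/2}}(U_3-Q)\le C\delta$. We fix $\delta$ so small that, on the shell $\{1/8\le|y|\le1/6\}$, the function $U_3$ is at a distance at least $c>0$ from all affine functions. From now on the constants may depend on $\delta$.

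\emph{Step 3: extending $U_2$.} Let $Y$ be the $a$-solution in $B_{(1+4\tau)\delta}$ that equals $U_2$ on the boundary. The interior estimate for $U_2$ and the boundary estimate for $Y$ in (b) give $|Y-U_2|\le C\tau^\kappa$ on $\partial B_\delta$, for some $\kappa>0$. Since $Y-U_2$ is an $a_2$-solution in $B_\delta$ and $s$ is good,
\[
E_1(Y-U_2,2\delta s)\le C\tau^\kappa\omega_1(2s)\le16C\tau^\kappa\omega_1(s).
\]
We fix $\tau$ so small that
\begin{equation}\label{Y}
E_1(Y,2\delta s)\ge\omega_1(s)/4 .
\end{equation}
Let $\Sigma=\{(1+2\tau)\delta\le|y|\le(1+3\tau)\delta\}$, and let $\zeta$ be a smooth cutoff that equals $1$ on the ball enclosed by $\Sigma$ and $0$ beyond $\Sigma$. Then $g=a:D^2(\zeta Y)$ is smooth and supported in $\Sigma$. Since $a=A'$ is constant near $\Sigma$, we have $|g|+|D^2(\zeta Y)|\le C$ on $\Sigma$.

\emph{Step 4: absorbing the error into the coefficients.} We claim that
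\[
J(\theta)=\Big\|\frac{\theta^2}{|D^2U_3|^2+\theta^2}\Big\|_{L^N(\Sigma)}\longrightarrow0\qquad\text{as }\theta\to0,
\]
uniformly in all the choices made so far. Indeed, up to additive constants, the functions $U_3$ are uniformly bounded solutions of equations with constant coefficients $A'\in\A$ in the connected annulus $B_{1/4}\setminus\ol B_{(1+\tau)\delta}$. Any sequence of them has a subsequence converging in $C^2_{\rm loc}$. The limit is real analytic, and it is not affine by Step 2. Its Hessian is thus nonzero a.e., and the claim follows by dominated convergence.

For $|t|\le c\theta$, the formula
\[
a_t=a-tg\,\frac{D^2U_3}{|D^2U_3|^2+\theta^2}
\]
defines a coefficient field, because $a=A'$ on $\Sigma$ and $|a_t-a|\le C|t|/\theta$. We have
\[
a_t:D^2(U_3+t\zeta Y)=\frac{tg\,\theta^2}{|D^2U_3|^2+\theta^2}+t(a_t-a):D^2(\zeta Y).
\]
This function is supported in $\Sigma$, and its $L^N$-norm is at most $C|t|(J(\theta)+|t|/\theta)$. Let $Z_t$ be the $a_t$-solution in $D$ with the boundary values of $U_1$, and put $h_t=Z_t-U_3-t\zeta Y$. Then $h_t$ is an $a_2$-solution in $B_\delta$, and Lemma~\ref{lem:pot} bounds its oscillation there. Hence
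\[
E_1(h_t,2\delta s)\le C|t|\big(J(\theta)+|t|/\theta\big)\omega_1(s).
\]
We fix first $\theta$ and then $t>0$, depending only on $N$ and $K$, so that $E_1(h_{\pm t},2\delta s)\le t\omega_1(s)/8$. By \eqref{Y} and the triangle inequality, $E_1(U_3\pm tY,2\delta s)\ge t\omega_1(s)/4$ for at least one choice of sign. For that sign $E_1(Z_{\pm t},2\delta s)\ge t\omega_1(s)/8$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
The lower bound for $\omega_1$ is \eqref{sigma}, and $\sigma<2$ by Example~\ref{ex:upper}. Let $r_k=2^{-k}$ and $H_k=r_k^{-\sigma}\omega_1(r_k)$, and suppose that $H_k$ is unbounded. Call $k\ge2$ a record if $H_j\le H_k$ for all $j\le k$. In that case $r_k$ is a good scale, because $\sigma\le2$.

Fix a record $l$ with $c_*H_l\ge2$. If $k$ is a record, Proposition~\ref{prop:super} gives $H_{k+l}\ge2H_k$. Hence there is a record $k'\in(k,k+l]$ with $H_{k'}\ge2H_k$. Repeating this, we find records $k_j\le(j+1)l$ with $H_{k_j}\ge2^j$. This contradicts \eqref{sigma}, which says that $\log H_k=o(k)$. Thus $\omega_1(r)\le Cr^\sigma$.

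Now let $V\in\Sol(B_1)$ with $E_0(V,1)\le1$, and let $\ell_k$ be a best affine approximation of $V$ in $B_{r_k}$. Then $|\nabla\ell_0|\le C$ and $|\nabla\ell_k-\nabla\ell_{k+1}|\le Cr_k^{\sigma-1}$. Hence $E_0(V,r_k)\le Cr_k\sum_{j\le k}r_j^{\sigma-1}$, which gives the upper bounds for $\omega_0$. The lower bounds follow from $\omega_0(r)\ge\max\{r,\omega_1(r)\}$.
\end{proof}

\section{Approximation by sub- and supersolutions}

From now on $q>2$. We treat two situations at the same time:
\begin{itemize}
\item[(D)] $u$ satisfies \eqref{ineq} in $B_2$ with $\rho\le1$;
\item[(C)] $u\in\Sol(B_2)$ and $\rho=0$.
\end{itemize}
In both cases $u$ is a Borel function on $\R^N$. We first work at a single scale. We write $[\,\cdot\,]_\kappa$ for the H\"older seminorm.

\begin{lemma}\label{lem:single}
There exist $\kappa,\mu\in(0,1)$ with the following property. Let $\eps\le1$, and let $u$ satisfy (D) or (C) and $|u(x)|\le\max\{1,|x|^2\}$. Then there exist $v,w\in C^{2,\kappa}(\ol B_1)$ such that $\P^+(D^2v)\ge0\ge\P^-(D^2w)$ and
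\[
v\le u\le w\le v+C(\eps^\mu+\rho),\qquad \eps^\kappa\big([D^2v]_\kappa+[D^2w]_\kappa\big)\le C\eps^\mu .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to construct $v\le u$ with $u-v\le C(\eps^\mu+\rho)$. We may assume that $\eps$ and $\rho$ are small, since otherwise $v=-1$ works. In case (D), the function $u1_{B_3}$ satisfies \eqref{ineq} in $B_2$ with $\rho+9\Lambda^2$, by \eqref{tail}. Theorem~\ref{thm:holder} then gives $|u(x)-u(z)|\le C(|x-z|+\eps)^\gamma$ in $B_{7/4}$. In case (C) the same holds by (b), decreasing $\gamma$ if necessary.

Let $d\in[\eps,1/8]$ and $B=B_{3/2}$, and let $\tilde u$ be a mollification of $u$ at scale $d$. In $\ol B$ we have $|\tilde u-u|\le Cd^\gamma$ and $|D^j\tilde u|\le Cd^{-j}$ for $j\le2$. Consider the problem
\[
\P^+(D^2v)=d^{-3}(v-\tilde u)^+\quad\text{in }B,\qquad v=\tilde u\quad\text{on }\partial B.
\]
Let $\phi=Cd^{-2}(9/4-|x|^2)$. For large $C$, the function $\tilde u-\phi$ is a subsolution, and $\tilde u+\phi$ and $\tilde u+Cd$ are supersolutions. By Perron's method and the comparison principle \cite{CIL92}, there is a viscosity solution $v$ with
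\begin{equation}\label{vbounds}
\tilde u-\phi\le v\le\tilde u+Cd .
\end{equation}
In particular $|v|$ and the right hand side of the equation are at most $Cd^{-2}$. We apply (b) and then (c). This gives universal $\kappa\in(0,q-2)$ and $m$ such that
\begin{equation}\label{vreg}
\|v\|_{C^{2,\kappa}(B_{d^3/2}(x))}\le Cd^{-m}\qquad\text{if }x\in B,\ \dist(x,\partial B)\ge d^3 .
\end{equation}

We bound $u-v$ from above, first in case (D). Let $\lambda\in(0,1]$, and let $x\in B$ be a point where $u-v+\lambda|\cdot|^2$ is within $\eps^3$ of its supremum over $B$. If $\dist(x,\partial B)<d^3$ or $v(x)\ge\tilde u(x)$, then $v(x)\ge\tilde u(x)-Cd$ by \eqref{vbounds}. Consequently
\begin{equation}\label{uv}
\sup_B(u-v)\le C(d^\gamma+\lambda).
\end{equation}
In the remaining case, $\P^+(D^2v(x))=0$ and \eqref{vreg} applies. Let $Q$ be the second order Taylor polynomial of $v-\lambda|\cdot|^2$ at $x$. After enlarging $m$,
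\[
u(x+y)-u(x)\le Q(x+y)-Q(x)+\eps^3+Cd^{-m}|y|^{2+\kappa}\qquad\text{for all }y\in\R^N .
\]
For $|y|<d^3/2$ this follows from the choice of $x$ and Taylor's theorem. For larger $y$ it follows from the quadratic growth of $u$ and $Q$. We integrate this inequality, using \eqref{quad} and $2+\kappa<q$, and obtain
\[
-\rho\le\L^+u(x)\le-2Nc_0\lambda+\eps+Cd^{-m}\eps^\kappa .
\]
Choose $d=\eps^{\kappa/(m+1)}$ and $\lambda=C(\rho+d)$ with $C$ large. Then the last inequality is impossible, and so \eqref{uv} holds.

In case (C) we take the same $d$ and $\lambda$, and an exact maximum point $x\in\ol B$. The remaining case is now excluded by the viscosity inequality $\P^+(D^2v(x)-2\lambda I)\ge0$.

Finally we replace $v$ by $v-Cd^\gamma$ and set $\mu=\gamma\kappa/(m+1)$. The bound for the seminorm holds because $\eps^\kappa d^{-m}=d\le\eps^\mu$.
\end{proof}

We now join the approximations obtained at different scales. Let $r_k=2^{-k}$. For $n\ge1$ we partition $\ol B_{1/2}$ into the sets
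\[
A_k=\{r_k/4<|x|\le r_k/2\},\quad0\le k<n,\qquad A_n=\{|x|\le r_n/2\}.
\]
Given $H\ge1$, we put
\[
\eta_k=H(\eps/r_k)^\mu r_k^\sigma+\rho r_k^2,\qquad e=\sum_{k=0}^n\eta_kr_k^{-2}1_{A_k}.
\]

\begin{lemma}\label{lem:multi}
Let $|u|\le1$ satisfy (D) or (C). Suppose that $r_n\ge16\Lambda\eps$ and that $E_1(u,r_k)\le Hr_k^\sigma$ for $0\le k\le n$. Then there exist Lipschitz functions $v\le u\le w$ on $\ol B_{1/2}$, with $v$ semiconvex and $w$ semiconcave, such that $w-v\le C\eta_k$ on $A_k$ and
\begin{align*}
\P^+(D^2v)&\ge-Ce,&\P^-(D^2w)&\le Ce&&\text{a.e.\ in }B_{1/2},\\
\L^+_{\eps,\infty}v&\ge-Ce,&\L^-_{\eps,\infty}w&\le Ce&&\text{in }B_{1/4}.
\end{align*}
\end{lemma}

\begin{proof}
Again we only construct $v$. Let $\ell_k$ be a best affine approximation of $u$ in $B_{r_k}$. We first check that
\begin{equation}\label{growthu}
|u(x)-\ell_k(x)|\le CHr_k^\sigma\max\{1,|x|^2/r_k^2\}\qquad\text{in }\R^N .
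\end{equation}
For $|x|\ge r_k$, let $i$ be the largest index with $|x|<r_i$, or $i=0$ if there is none. Then $|x|\ge r_i/2$ and $|u(x)-\ell_i(x)|\le CHr_i^{\sigma-1}|x|$. Also $|\ell_j(x)-\ell_{j+1}(x)|\le CHr_j^{\sigma-1}|x|$ for $i\le j<k$. Since $\sum_{j=i}^kr_j^{\sigma-1}\le2r_ir_k^{\sigma-2}$, we get \eqref{growthu}.

Thus Lemma~\ref{lem:single} applies to $(u-\ell_k)(r_k\,\cdot)/(CHr_k^\sigma)$, with step size $\eps/r_k$. Scaling back, we obtain $v_k\in C^{2,\kappa}(\ol B_{r_k})$ with
\[
\P^+(D^2v_k)\ge0,\qquad u-C_0\eta_k\le v_k\le u,\qquad\eps^\kappa[D^2v_k]_\kappa\le C\eta_kr_k^{-2}.
\]
For $k<n$ let $G_k=\{r_k/8<|x|<r_k\}$. Take a smooth function $0\le\psi_k\le1$, with $|D^j\psi_k|\le Cr_k^{-j}$ for $j\le3$, that vanishes on $A_k$ and equals $1$ outside $\{3r_k/16<|x|<3r_k/4\}$. For $k=n$ we do the same with $G_n=B_{r_n}$, requiring $\psi_n=1$ only outside $B_{3r_n/4}$. Define
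\[
\varphi_k=v_k-5C_0\eta_k\psi_k,\qquad v(x)=\max\{\varphi_k(x):x\in G_k\}.
\]
Then $u-C_0\eta_j\le v\le u$ on $A_j$. If $x\in A_j\cap G_k$, then $|j-k|\le1$ and so $\eta_j\le4\eta_k$. Hence $\varphi_k(x)<v(x)$ whenever $\psi_k(x)=1$. It follows that, near any point, $v$ is the maximum of a fixed finite family of $C^2$ functions. In particular it is Lipschitz and semiconvex.

If $v(x)=\varphi_k(x)$, then $\psi_k(x)<1$. So $B_{r_k/16}(x)\subset G_k$, and $\varphi_k$ touches $v$ from below at $x$ in this ball. We have $\P^+(D^2\varphi_k)\ge-C\eta_kr_k^{-2}$. By Taylor's theorem and \eqref{quad}, also $\L^+_{\eps,\infty}\varphi_k(x)\ge-C\eta_kr_k^{-2}$. As $\Lambda\eps\le r_k/16$, both inequalities for $v$ follow.
\end{proof}

The errors $\eta_k$ are summable in the following sense: for $i=0,1$,
\begin{equation}\label{sum}
\sum_{k=0}^n\omega_i(r_n/r_k)\,\eta_k\le C\big(H(\eps/r_n)^\mu+\rho\big)\omega_i(r_n).
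\end{equation}
If $i=1$, or if $i=0$ and $\sigma<1$, then $\omega_i(r)$ is comparable to $r^\sigma$ by Theorem~\ref{thm:endpoint}. The left hand side is then at most $Cr_n^\sigma\sum_k(H(\eps/r_k)^\mu+\rho r_k^{2-\sigma})$, and we recall that $\sigma<2$. If $i=0$ and $\sigma\ge1$, then \eqref{subadd} bounds the left hand side by $C\omega_0(r_n)\sum_k(H(\eps/r_k)^\mu+\rho r_k)$.

\section{Proof of the optimal estimate}

We will use without mention that $\omega_i(2r)\le C\omega_i(r)$, which follows from Theorem~\ref{thm:endpoint} and \eqref{subadd}. We denote by $L\ge16\Lambda$ a large universal constant.

\subsection{The upper bound}

Above the scale $\eps$, discrete solutions decay as fast as the functions in $\Sol$.

\begin{proposition}\label{prop:upper}
If $|u|\le1$ satisfies (D), then $E_i(u,r)\le C\omega_i(r)$ for $\eps\le r\le1$ and $i=0,1$.
\end{proposition}

\begin{proof}
Let $n\ge1$ with $r_n\ge L\eps$, and let $H=H_n$ be the largest of the numbers $1$ and $r_k^{-\sigma}E_1(u,r_k)$, $0\le k\le n$. Lemmas~\ref{lem:multi} and~\ref{lem:sandwich} give a function $W$ with $|W-u|\le C\eta_k$ on $A_k$. They also give a coefficient field $a$ with
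\[
a:D^2W=F'+\sum_{k=1}^nF_k\quad\text{in }B_{1/4},\qquad|F_k|\le C\eta_kr_k^{-2}1_{A_k},
\]
where $\|F'\|_{L^N}$ is as small as we wish. Write $W=W_0+h'+\sum_kh_k$ in $B_{1/4}$. Here $h'$ and $h_k$ solve the equations with right hand sides $F'$ and $F_k$ and zero boundary values, and $W_0$ is an $a$-solution.

We have $|W_0|\le1+C\eta_0$, and $|h'|\le\eta_n$ by (a) if $F'$ is small enough. Moreover $\osc_{B_{r_k}\cap B_{1/4}}h_k\le C\eta_k$, by Lemma~\ref{lem:pot} for $k\ge3$ and by (a) for $k\le2$. For $k<n$, the function $h_k$ is an $a$-solution in $B_{r_{k+2}}$. Hence $E_i(h_k,r_{n+1})\le C\omega_i(r_n/r_k)\eta_k$ for all $k\le n$. Adding up and using \eqref{sum}, we obtain
\begin{equation}\label{step}
E_i(u,r_{n+1})\le C\omega_i(r_n)+C\sum_{k=0}^n\omega_i(r_n/r_k)\eta_k\le C\big(1+L^{-\mu}H_n\big)\omega_i(r_n).
\end{equation}

For $i=1$ and large $L$ this gives $H_{n+1}\le\max\{H_n,C+H_n/2\}$. By induction, $H_n\le C$ as long as $r_n\ge L\eps$. Then \eqref{step} proves the claim for $r=r_{n+1}$. The other values of $r\in[\eps,1]$ follow by monotonicity.
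\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We rescale $B_R(x)$ to $B_2$ and normalize so that $|u|\le1$ and $\rho\le1$. Thus $x=0$, and we may assume that $\eps\le1$. The affine approximation is Proposition~\ref{prop:upper} with $i=1$. If $|z|\ge\eps$, then $|u(0)-u(z)|\le C\omega_0(|z|)$ by the same proposition with $i=0$.

If $|z|<\eps$, let $\ell$ be a best affine approximation of $u$ in $B_\eps$. Then $|u-\ell|\le C\eps^\sigma$ in $B_\eps$, and $\eps|\nabla\ell|\le E_0(u,\eps)+E_1(u,\eps)\le C\omega_0(\eps)$. Therefore
\[
|u(0)-u(z)|\le C\eps^\sigma+C\frac{|z|}\eps\,\omega_0(\eps)\le C\big(\eps^\sigma+\omega_0(|z|)\big),
\]
where we used \eqref{subadd}.
\end{proof}

The same affine approximation, applied to functions in $\Sol(B_1)$ and combined with \eqref{subadd} for $r\ge\eps$, shows that
\begin{equation}\label{small}
\omega_0(r)\le C\Big(\eps^\sigma+\frac r\eps\,\omega_0(\eps)\Big)\qquad\text{for all }r,\eps\in(0,1].
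\end{equation}

\subsection{The lower bound}

In the rest of the paper $q=\infty$. We need a discrete version of Lemma~\ref{lem:pot}.

\begin{lemma}\label{lem:dpot}
Let $L\eps\le r\le1/2$, with $L$ large enough, and let $|F|\le1_{B_r}$. If $h$ is the bounded solution of $\L_\eps h=F$ in $B_{1/4}$ with $h=0$ outside, then $\osc_{B_r}h\le Cr^2$.
\end{lemma}

\begin{proof}
We may assume that $F\le0$. The stochastic representation gives $0\le h\le C$. Stopping the process when it enters $B_r$, we also see that $\sup h=\sup_{B_r}h$. Thus $g=\sup h-h$ satisfies $0\le g\le C$, $\inf_{B_r}g=0$, and $|\L_\eps g|\le1$ in $B_{1/4}$. Let
\[
\Phi=\sup_{t\ge r}\,t^{-2}\sup_{B_t}g .
\]
It suffices to show that $\Phi\le C$, so we assume that $\Phi\ge1$. Choose $t\ge r$ and $x\in B_t$ with $g(x)\ge\Phi t^2/2$. If $t\ge1/32$ we are done.

Otherwise we use that $g\le16\Phi t^2$ in $B_{4t}$. For large $L$, the local form of Theorem~\ref{thm:holder} gives $g\ge\Phi t^2/4$ in $B_{ct}(x)\subset B_{2t}$. The function $4g(2t\,\cdot)/(\Phi t^2)$ has infimum zero in $B_1$. Applying Lemma~\ref{lem:DG} to it, we get $16/\Phi\ge\eta$ for a universal $\eta>0$.
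\end{proof}

Now we follow an almost extremal function in $\Sol$ by a discrete solution, down to the scale $L\eps$.

\begin{proposition}\label{prop:lower}
Let $i\in\{0,1\}$, $n\ge1$ and $r_n\ge L\eps$, with $L$ large enough. There exist absolutely continuous measures $\nu_x\in\M_\infty$ and a solution of $\L_\eps u=0$ in $B_{1/4}$ such that $|u|\le1$ and $E_i(u,r_{n+1})\ge c\,\omega_i(r_n)$.
\end{proposition}

\begin{proof}
Choose $V\in\Sol(B_2)$ with $|V|\le1$ and $E_i(V,r_{n+1})\ge\omega_i(r_{n+2})/2$, and extend it by zero. By Theorem~\ref{thm:endpoint}, Lemma~\ref{lem:multi} applies to $V$ with a universal $H$. Let $v\le V\le w$ be the resulting functions. By monotone iteration starting from $v$, we find a Borel function $u_0$ with
\[
u_0=\max\{v,\min\{\bar u_0,w\}\}\quad\text{in }B_{3/8},\qquad u_0=v\quad\text{in }\ol B_{1/2}\setminus B_{3/8}.
\]
We extend it by zero. Then $v\le u_0\le w$ in $\ol B_{1/2}$, and $u_0$ is continuous in $B_{3/8}$ because $\bar u_0$ is.

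Let $x\in B_{1/4}$. If $u_0(x)=v(x)$, then $\L^+u_0(x)\ge\L^+v(x)\ge-Ce(x)$. Otherwise $u_0(x)\le\bar u_0(x)$, and the choice $\nu=\delta_0$ gives $\L^+u_0(x)\ge0$. Similarly $\L^-u_0(x)\le Ce(x)$.

Since $u_0$ is continuous in $B_{3/8}$, the supremum and the infimum in $\L^\pm u_0(x)$ do not change if we restrict them to symmetrized uniform distributions on balls with rational centers and radii. From this countable family we select at each $x$ the first measure that satisfies each of the two inequalities with $2C$ in place of $C$. A convex combination of these two measures gives a measurable family of absolutely continuous $\nu_x\in\M_\infty$ with $|\L_\eps u_0|\le2Ce$ in $B_{1/4}$.

For $1\le k\le n$, solve $\L_\eps h_k=-1_{A_k}\L_\eps u_0$ in $B_{1/4}$ with $h_k=0$ outside, and let $u=u_0+\sum_kh_k$. Then $\L_\eps u=0$ in $B_{1/4}$ and $|u|\le\sup|u_0|\le C$. By Lemma~\ref{lem:dpot}, $\osc_{B_{r_k}}h_k\le C\eta_k$. For $k<n$ we have $\L_\eps h_k=0$ in $B_{r_{k+2}}$. The local form of Proposition~\ref{prop:upper} therefore gives $E_i(h_k,r_{n+1})\le C\omega_i(r_n/r_k)\eta_k$ for all $k\le n$. Since $|u_0-V|\le C\eta_n$ on $A_n$, it follows from \eqref{sum} that
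\[
E_i(u-V,r_{n+1})\le CL^{-\mu}\omega_i(r_n).
\]
We take $L$ large and divide $u$ by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
After a dilation we may replace $B_2$ and $B_1$ by $B_{1/4}$ and $B_{1/8}$. Let $m(r)$ be the supremum of $|u(x)-u(z)|$ over all $x,z\in B_{1/8}$ with $|x-z|\le r$, and all solutions $|u|\le1$ of \eqref{DPP} in $B_{1/4}$ with $f=0$ and $\nu_x\in\M_\infty$. Let $n$ be the largest integer with $r_n\ge L\eps$. For small $\eps$ we have $n\ge3$.

Proposition~\ref{prop:lower} with $i=0$ gives $m(r)\ge c\,\omega_0(r)$ for $r_n\le r\le1$. For $r<r_n$, dividing a segment into equal parts gives
\[
m(r)\ge\frac r{2r_n}\,m(r_n)\ge c\,\frac r\eps\,\omega_0(\eps).
\]
In view of \eqref{small}, it remains to prove that $m(r)\ge c\eps^\sigma$ for every $r>0$.

Take the solution $u$ from Proposition~\ref{prop:lower} with $i=1$, so that $E_1(u,r_{n+1})\ge c\eps^\sigma$. Write $\Delta_yu(x)=u(x+y)+u(x-y)-2u(x)$. Let $T$ be the supremum of $|\Delta_yu(x)|$ over $x\in B_{r_{n+1}}$ and $|y|<\eps$, and let $\phi_\eps$ be an even mollifier supported in $B_\eps$. In $B_{r_{n+1}}$ we have $|u-u*\phi_\eps|\le T/2$ and
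\[
|D^2(u*\phi_\eps)(x)|=\frac12\Big|\int\Delta_yu(x)\,D^2\phi_\eps(y)\,dy\Big|\le CT\eps^{-2}.
\]
As $r_{n+1}<L\eps$, it follows that $E_1(u,r_{n+1})\le CT$. So there exist $x\in B_{r_{n+1}}$ and $0<|y|<\eps$ with $|\Delta_yu(x)|\ge c\eps^\sigma$.

All the measures are absolutely continuous, so changing $u(x)$ does not affect the equation at any other point. Replacing $\nu_x$ by $\delta_0$ or by $\frac12(\delta_{y/\eps}+\delta_{-y/\eps})$, we obtain two more solutions. They agree with $u$ away from $x$, and at $x$ they take the values
\[
t_1=\bar u(x),\qquad t_2=\frac\alpha2\big(u(x+y)+u(x-y)\big)+\beta\bar u(x).
\]
Since $t_2-\alpha u(x)-\beta t_1=\frac\alpha2\Delta_yu(x)$, two of the three values $u(x)$, $t_1$, $t_2$ differ by at least $c\eps^\sigma$. Hence for any $z\ne x$, one of the three solutions takes values at $x$ and $z$ that differ by at least $c\eps^\sigma/2$. This completes the proof.
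\end{proof}

\end{document}
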